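\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}
\title{Lattices versus crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
{\def\thefootnote{}
\footnote{{\it Mathematics Subject Classification (2020)}. 52C10, 11H55, 11E08}}

\begin{abstract}
\noindent In every dimension $n\ge 6$, the even lattices of least determinant
are shown to have asymptotically fewer distances than every other periodic
point set of the same density. In particular $E_6$, $E_7$, $E_8$ and the Leech
lattice eventually have greater lengths than any given competitor, lattice or
not. The same sharp bound is obtained for all sets of positive density with
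integer squared distances. The proof rests on a sharp inequality between the
volume of a $p$-adic set and the measure of its distance set.
\end{abstract}

\section{Introduction}
Schmutz Schaller \cite[p. 201]{schaller} conjectured that in dimensions 2 to 8
the densest lattice has `maximal lengths': for each $k$, its $k$-th length,
counted without multiplicity, is at least that of any lattice of the same
density. Moree and te Riele \cite{mtr} confirmed this for the hexagonal against
the square lattice, and K\"uhnlein \cite{kuhnlein} for the hexagonal against the
non-arithmetic lattices. Willging \cite{willging} found that it fails in
dimension 3 for $k=6$.

Behind the conjecture lies the question of Erd\H os which configurations of
points have the fewest distances. For $P\subset\R^n$ let $N_P(X)$ be the number
of distinct squared distances in $(0,X]$ between points of $P$. Let $\rho(P)$ be
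the number of points per unit volume, in the sense of upper Banach density. If
$0<\rho(P)<\infty$ we put
$$E(P)=\rho(P)^{-2/n}\liminf_{X\to\infty}\frac{N_P(X)}{X}.$$
This {\it Erd\H os number} is invariant under similarities. Conway and Sloane
\cite{cs} proved that for $n\ge3$ it is minimised, {\it among lattices}, by the
even lattices of least determinant. The planar analogue is due to Moree and
Osburn \cite{mo}. The least determinant is
$$d_n=1,\ 2,\ 3,\ 4,\ 4\quad\text{for}\quad
n\equiv 0,\ \pm1,\ \pm2,\ \pm3,\ 4\pmod 8 .$$
Conway and Sloane conjectured that the same lattices remain best when the points
may be placed freely: an optimal set of $N$ points should, for large $N$, be a
subset of one of them.

For arbitrary finite sets in $\R^n$, $n\ge 3$, the order of magnitude $N^{2/n}$
has recently been reached \cite{openai}, after work of Guth and Katz \cite{gk} in
the plane and of Tidor, Yu and Zakharov \cite{tyz} in space. These results do not
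give the constant, which is what singles out the best configuration. Magyar
\cite{magyar} (see also \cite{lm}) showed that for $n\ge 5$ a subset of $\Z^n$ of
positive density has all large multiples of some square among its squared
distances. This does not give the best constant either.

Call $P$ a {\it crystal} if it is a finite union of translates of a lattice. The
purpose of this paper is to settle the problem for all crystals in all
dimensions from 6 onwards.

\begin{Thm}\label{main}
Let $n\ge6$. Every crystal $P\subset\R^n$ satisfies
\begin{equation}\label{bound}
E(P)\ge \tfrac12\, d_n^{1/n}.
\end{equation}
Equality holds if and only if $P$ is similar to an even lattice of
determinant $d_n$.
\end{Thm}

\begin{cor}\label{corr}
Let $\Lambda$ be $E_6$, $E_7$, $E_8$ or the Leech lattice. Let $P$ be a crystal of
the same dimension and density that is not congruent to $\Lambda$. Then the
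$k$-th length of $\Lambda$ exceeds that of $P$ for all sufficiently large $k$.
\end{cor}

Periodicity can be traded for integrality. This gives a form of Magyar's theorem
with the best possible dependence on the density.

\begin{Thm}\label{dense}
Let $n\ge 6$. Inequality {\rm (\ref{bound})} holds for every set $P\subset\R^n$ of
positive density whose squared distances are integers.
\end{Thm}

Crystals can beat lattices at small $k$. For $n=4,5$, replace each point of $D_n$
by a tiny regular simplex and restore the density by a dilation. The second
squared length is then close to $2(n+1)^{2/n}$, which exceeds its value 4 in
$D_n$.

Our results are asymptotic. They do not prove Schmutz Schaller's inequality for
every $k$, they do not treat arbitrary finite sets, and they leave out the
dimensions 3, 4 and 5, where the estimates of Section \ref{ballsection} are too
weak.

\section{Preliminaries}
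Throughout, $q$ is a non-degenerate quadratic form and
$B(x,y)=q(x+y)-q(x)-q(y)$. In Euclidean space $q(x)=|x|^2/2$. A lattice is
{\it even} if $q$ is integral on it. Its determinant is that of a Gram matrix of
$B$.

On $\Q_p$ we use the Haar measure with $\vol\Z_p=1$. On a quadratic space over
$\Q_p$ we use the self-dual measure, for which a lattice $\Lambda$ has volume
$|\det\Lambda|_p^{1/2}$. To {\it rescale} is to replace $q$ by $\beta q$. In
dimension $n$ this multiplies volumes by $|\beta|^{n/2}$ and the measure of a set
of values of $q$ by $|\beta|$.

Every quadratic space over $\Q_p$ is the orthogonal sum of hyperbolic planes and
an anisotropic space $W$ of dimension at most 4, its {\it kernel}. The set
$\{x\in W:q(x)\in\Z_p\}$ is a lattice \cite[91:1]{omeara}. Let $\nu(W)$ be the
largest volume of this lattice over all rescalings of $W$.

\begin{Lem}\label{kernels}
We have\\
{\rm a)} $\nu(W)=2^{-1/2}$ if $p=2$ and $\dim W=1$;\\
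{\rm b)} $\nu(W)=|\operatorname{disc}K|_p^{1/2}$ if $q$ is a multiple of the norm
form of a ramified quadratic extension $K$ of $\Q_p$;\\
{\rm c)} $\nu(W)\le p^{-1/2}$ if $\dim W=3$, and $\nu(W)\le 1/2$ if moreover $p=2$;\\
{\rm d)} $\nu(W)=1/p$ if $\dim W=4$.
\end{Lem}
{\it Proof}. Part a is immediate. In b, norms have all valuations, so we may
take $q$ to be a unit times the norm. The lattice is then the ring of integers.
In d, it is the maximal order of the quaternion division algebra, of determinant
$p^2$.

For c, note that a unimodular ternary lattice is isotropic if $p$ is odd. If
$p=2$, an even ternary lattice has even determinant. Were this $2\bmod 4$, the
lattice would be the sum of $\beta x^2$, with $\beta$ a unit, and an even
unimodular binary lattice. The latter represents $-\beta$, so $W$ would be
isotropic. \qed

We pass from local to global by the circle method, cf. \cite{magyar2}. Give
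$\hat\Z=\prod_p\Z_p$ and $\hat L=L\otimes\hat\Z$ their Haar probability measures.

\begin{Lem}\label{circle}
Let $L$ be a positive definite even lattice of rank $n\ge5$. If $g$ is a periodic
function on $L$, the image of $g(x)\,dx$ under $q:\hat L\to\hat\Z$ has a
continuous density $\mathfrak S_g$, and
$$\sum_{q(x)=\ell}g(x)=(c_L\mathfrak S_g(\ell)+o(1))\,\ell^{n/2-1}
\qquad(\ell\to\infty),$$
where $c_L>0$. If $g$ is a character of infinite order, the sum is
$o(\ell^{n/2-1})$.
\end{Lem}
{\it Proof}. We recall the classical argument. It suffices to take for $g$ a
character. Put $\theta(t)=\sum_xg(x)e^{2\pi i(t+i/\ell)q(x)}$, so that the sum is
$e^{2\pi}\int_0^1\theta(t)e^{-2\pi i\ell t}dt$. On the Farey arc of order
$\sqrt\ell$ about $h/m$, Poisson summation gives
$\theta(t)\ll m^{-n/2}|t-h/m+i/\ell|^{-n/2}$. So the $t$ with $m>M$ or
$|t-h/m|>M/\ell$ contribute $O(M^{-1/2}\ell^{n/2-1})$.

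For the other $t$, $\theta(t)$ is, up to $o(\ell^{n/2})$, a Gaussian integral
times the mean value of $g(x)e^{2\pi ihq(x)/m}$. This mean vanishes if $g$ has
infinite order. Otherwise it is $O(m^{-n/2})$, and these means are the Fourier
coefficients of $\mathfrak S_g$. Now let $M\to\infty$. \qed

\section{A related inequality}
Let $L$ be a positive definite even lattice of rank $n$, and let $S$ be a finite
set of primes containing the prime divisors of $2\det L$. Put $V=L\otimes\Q$,
$V_p=L\otimes\Q_p$ and $L_p=L\otimes\Z_p$. A subscript $S$ denotes the product
over $p\in S$. Note that $\vol L_S=(\det L)^{-1/2}=\rho(L)$.

\begin{Thm}\label{adelic}
Let $n\ge6$. For every non-empty compact open set $A\subset V_S$,
$$\vol A\le d_n^{-1/2}\,\bigl(\vol q(A-A)\bigr)^{n/2}.$$
If equality holds, then $A$ is a coset of a $\Z_S$-lattice and $q(A-A)$ is a
fractional ideal.
\end{Thm}

\begin{Prop}\label{implies}
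Theorem {\rm \ref{adelic}} implies Theorem {\rm \ref{main}}, Corollary
{\rm \ref{corr}} and Theorem {\rm \ref{dense}}.
\end{Prop}
{\it Proof}. We may assume that $0\in P$.

{\it Crystals with incommensurable squared distances.} Let $L$ be the lattice of
periods. If $q$ is not proportional to a rational form on $L$, the gaps between
its values tend to zero by G\"otze's theorem \cite{gotze}, which holds for
$n\ge5$. Then $E(P)=\infty$.

Suppose that $q$ is rational on $L$ but that some $w\in P$ lies outside $\Q L$.
Choose $\Q$-linear maps $\pi,\varphi:\R\to\Q$ with $\pi(1)=1$ and $\varphi(1)=0$
such that $l=\varphi\circ B(w,\cdot)$ is non-zero on $L$. Write
$\pi\circ B(w,\cdot)=B(w_0,\cdot)$ with $w_0\in\Q L$. For $x\in L$ the number
$q(w+x)$ determines both $l(x)$ and $q(w_0+x)$.

Take a non-zero $e\in L$ orthogonal to $L_1=\ker l$. On $L_1+je$ the function
$q(w_0+x)$ is, up to an additive constant, a rational quadratic polynomial in
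$n-1\ge5$ variables that does not depend on $j$. By Lemma \ref{circle}, each fixed
$j$ contributes at least $cX$ to $N_P(X)$ for large $X$, with $c>0$ independent
of $j$. These contributions are disjoint, so again $E(P)=\infty$.

{\it The other crystals.} After a dilation, $P$ lies in an even lattice $L$ and is
invariant under $mL$ for some $m\ge1$. Let $S$ also contain the prime divisors of
$m$, and let $A$ be the closure of $P$ in $L_S$. Then $P=L\cap A$ and
$\vol A=\rho(P)$. Put $D=q(A-A)$ and apply Lemma \ref{circle} to the indicator
function $g$ of $P-P$.

The factors of $\mathfrak S_g$ at the primes outside $S$ have a positive product,
by Lemma \ref{gauss} below with $A=A'=L_p$. The factor at $S$ is positive at
$q(z)$ whenever $z\in A-A$ has no zero component, since $q$ is a submersion
there. These values fill the compact set $D$ up to a null set. Hence
$N_P(X)\sim X\vol (D)/2$, and (\ref{bound}) follows.

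In case of equality $P$ is a lattice on which $q\cdot\vol D$ is integral and has
determinant $d_n$. Conversely, an even lattice has $N_P(X)\le X/2$. This proves
Theorem \ref{main}.

For Corollary \ref{corr}, recall that $E_6,E_7,E_8$ are the only even lattices of
their rank and determinant \cite{splag}. The even unimodular lattices of rank 24
other than the Leech lattice contain four orthogonal roots. Their $k$-th squared
length is therefore $2k$, against at least $2k+2$ for the Leech lattice.

{\it Sets with integer squared distances.} After a dilation by $\sqrt2$, the set
$P$ generates an even lattice $L$. Put $\rho_0=\rho(P)/\rho(L)$. Furstenberg's
correspondence principle gives an ergodic action of $L$ on a probability space,
and a set $G$ of measure at least $\rho_0$, such that the measure $\gamma(x)$ of
$G\cap T^xG$ vanishes unless $x\in P-P$ (cf. \cite{bulinski}).

The eigenfunctions of finite order generate a factor that is a quotient of
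$\hat L$. The conditional expectation of $1_G$ on it is a function
$f:\hat L\to[0,1]$ of mean at least $\rho_0$. The spectral theorem, Lemma
\ref{circle} and dominated convergence give
$$\sum_{q(x)=\ell}\gamma(x)=(c_LR(\ell)+o(1))\,\ell^{n/2-1},$$
where $R$ is the continuous density of the image of $f(x)f(y)\,dx\,dy$ under
$q(x-y)$. So $2\liminf N_P(X)/X$ is at least the measure of $\{R>0\}$.

Fix $\zeta>0$ and an integer $Y\ge2/\zeta^2$, and let $S$ contain all primes up to
$Y$. Let $A$ be the set of $x\in L_S$ for which $f(x,\cdot)$ has mean at least
$\zeta$ on $\prod_{p\notin S}L_p$. Then $\vol A\ge(\rho_0-\zeta)\rho(L)$. For
$x,y\in A$ consider the distribution of values arising from $f(x,\cdot)$ and
$f(y,\cdot)$. By the proof of Lemma \ref{gauss}, its Fourier coefficient at a
character of order $m$ is at most $m^{-n/2}$ in modulus. Its density is thus
everywhere at least $\zeta^2-\sum_{m>Y}m^{-2}\ge\zeta^2/2$. Consequently
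$\{R>0\}$ has measure at least $\vol\{h>0\}$, where $h$ is the density of $q(x-y)$
on $A\times A$.

Let $M=\prod_{p\in S}p$, and let $A'$ be a compact set of density points of $A$ with
respect to the subgroups $M^jL_S$. Suppose that $z\in A'-A'$ has no zero
component. For large $j$, Hensel's lemma shows that $q$ maps the uniform measure on
$z+M^jL_S$ to the uniform measure on $q(z)+M^jB(z,L_S)$. Hence $\{h=0\}$ has
density zero at $q(z)$. By Lebesgue's density theorem,
$\vol\{h>0\}\ge\vol q(A'-A')$.

The inequality of Theorem \ref{adelic} extends to compact sets, as these are
decreasing intersections of compact open ones. Apply it to $A'$, let
$\vol A'\to\vol A$, and then let $\zeta\to0$. \qed

\section{The toolbox}
Until Section \ref{final}, $V$ is a quadratic space of dimension $n$ over $\Q_p$,
and $A,A'$ are non-empty compact open subsets of $V$. We write
$$D=q(A-A'),\qquad\delta=\vol D,\qquad\lambda=(\vol A\,\vol A')^{1/2},$$
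and $\mu$ for the distribution of $q(x-y)$ when $(x,y)$ is uniform on $A\times A'$.
Rescaling does not change $\lambda/\delta^{n/2}$. Fix a character $\psi$ of $\Q_p$
with kernel $\Z_p$, and put $\hat\mu(t)=\int\psi(ts)\,d\mu(s)$ and
$$a=\frac{1-1/p}{p^{n/2-1}-1},\qquad b=\frac{1-1/p}{p^{n-1}-1}.$$

Our first tool is the Gauss sum estimate that Iosevich and Rudnev \cite{ir} used
for distances over finite fields (see \cite{cip} for $\Z/p^r\Z$).

\begin{Lem}\label{gauss}
Let $n\ge3$. Then $|\hat\mu(t)|\le\lambda^{-1}|t|^{-n/2}$. The measure $\mu$ has
the continuous density $\mu(s+\Z_p)+r(s)$, where the two terms are orthogonal,
$|r|\le a/\lambda$ and $\|r\|_2^2\le b/\lambda^2$.
\end{Lem}
{\it Proof}. Since $q(x-y)=q(x)-B(x,y)+q(y)$, the integral of $\psi(tq(x-y))$ over
$x\in A$ has modulus $|\hat F(ty)|$, where $F=1_A\cdot\psi(tq)$. By Plancherel's
theorem this has $L^2$-norm $|t|^{-n/2}(\vol A)^{1/2}$ in $y$. Now use the
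Cauchy--Schwarz inequality on $A'$. In the inversion formula the range $|t|\le1$
gives $\mu(s+\Z_p)$. The rest is $r(s)$, and the sphere $|t|=p^j$ has measure
$(1-1/p)p^j$. \qed

We shall often use that $1/\delta\le\int|\hat\mu|^2$, by the Cauchy--Schwarz
inequality.

\begin{Lem}\label{crude}
For $n\ge3$ we have $\lambda\le(7\delta/6)^{n/2}$.
\end{Lem}
{\it Proof}. Rescale so that $\tau=\lambda^{-2/n}\in[1,p]$. Then
$1/\delta\le1+b\tau^n\le(1+b)\tau$. The last step holds by convexity, with
equality at both endpoints. Finally $b\le1/6$. \qed

The next lemma removes a hyperbolic plane without any loss.

\begin{Lem}\label{slice}
Let $V=V'\times\Q_p^2$ with $q(x,u,v)=q(x)+uv$, and let $A=A'$. There is a compact
open $A_0\subset V'$ with $q(A_0-A_0)\subset D$ and $\vol A\le\delta\vol A_0$.
\end{Lem}
{\it Proof}. Let $U$ be the set of $u$-coordinates of $A$ and let $\Delta$ be its
diameter. Then $\vol U\le\Delta$. For each $u\in U$ there is, by the ultrametric
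inequality, a point $(x',u',v')\in A$ with $|u-u'|=\Delta$. The map
$v\mapsto q(x-x')+(u-u')(v-v')$ sends the fibre of $A$ over $(x,u)$ into $D$. So
this fibre has measure at most $\delta/\Delta$.

Let $A_u$ be the set of $x$ for which the fibre is non-empty. Then
$q(A_u-A_u)\subset D$ and $\vol A\le\delta\max_u\vol A_u$. \qed

\section{Locating a ball in the distance set}\label{ballsection}
From now on $n\ge6$. Call the pair $A,A'$ {\it crowded} if
$\lambda\ge d_n^{-1/2}\delta^{n/2}$. We show that the distance set of a crowded pair
is not much more than a ball.

\begin{Lem}\label{ball}
Let $A,A'$ be crowded. After a rescaling, $D$ contains a coset $c+\Z_p$, and
$\delta=1+\varepsilon$ with $0\le\varepsilon<0.4$. We have $\varepsilon<1/3$ if $p$
is odd, and $\varepsilon<0.18$ if $n\ge7$. The mass $\eta=1-\mu(c+\Z_p)$ satisfies
\begin{equation}\label{leak}
\Bigl(1-\frac1p\Bigr)\Bigl(1-\frac1\lambda\Bigr)\le\eta\le
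\frac{a\varepsilon}{(1-\varepsilon)\lambda}.
\end{equation}
\end{Lem}
{\it Proof}. Rescale so that $0.7\le\delta<0.7p$. Put
$\kappa=1-1/p+b=(1-1/p)/(1-p^{1-n})$. Since the pair is crowded,
\begin{equation}\label{numbers}
\frac{\delta a}{\lambda}\le\frac{\sqrt{d_n}\,(1-1/p)}{(1-p^{1-n/2})(0.7p)^{n/2-1}}<0.59,
\qquad
\frac{\delta b}{\lambda^2}\le\frac{\kappa d_n}{(0.7p)^{n-1}}<0.29 .
\end{equation}
Indeed, the two middle terms are $0.589\ldots$ and $0.287\ldots$ for $p=2$, $n=6$.
Using $d_n\le4$, they are below $0.58$ and $0.28$ for $p=2$, $n\ge7$, and below
$0.46$ and $0.1$ for $p\ge3$.

Let $c+\Z_p$ be a coset of greatest mass, $1-\eta$. By Lemma \ref{gauss},
$1/\delta\le1-\eta+b/\lambda^2$. So (\ref{numbers}) gives $1-\eta>a/\lambda$. The
density of $\mu$ is therefore positive on $c+\Z_p$, and this coset lies in $D$.

Elsewhere the density is at most $\eta+a/\lambda$. Hence
$\eta\le\varepsilon(\eta+a/\lambda)$. Also
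$1-\eta\le\int_{|t|\le1}|\hat\mu|\le1/p+(1-1/p)/\lambda$. This gives (\ref{leak}) once
$\varepsilon$ has been bounded.

From $1/\delta\le\int|\hat\mu|^2\le1/p+\kappa/\lambda^2$ we get $\Phi(\delta)\ge1$,
where $\Phi(y)=y(1/p+\kappa d_ny^{-n})$ is convex. By (\ref{numbers}),
$\Phi(0.7p)<1$. For $n\ge7$ we have $d_n1.18^{-n}<0.65$, the largest value
occurring at $n=11$, and $\kappa\le\frac{64}{63}(1-1/p)$. Thus
$\Phi(1.18)<0.99$, and so $\delta<1.18$. For $n=6$ and $p\ge3$ we have
$\Phi(4/3)<\frac43(\frac13+\frac23\cdot0.54)<1$, and so $\delta<4/3$. For $p=2$ the
bound $\delta<1.4$ is our normalisation. \qed

\begin{Prop}\label{universal}
We always have $\lambda\le\delta^{n/2}$. If equality holds, then $D$ is a coset of a
fractional ideal.
\end{Prop}
{\it Proof}. Suppose that $\lambda\ge\delta^{n/2}$, and rescale as in Lemma
\ref{ball}. Then $\lambda-1\ge3\varepsilon$. On the other hand (\ref{leak}) gives
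$$\lambda-1\le\frac{\varepsilon}{(1-\varepsilon)(p^{n/2-1}-1)}\le\varepsilon .$$
So $\varepsilon=0$ and $\lambda=1$. The pairs with $q(x-y)\notin c+\Z_p$ form an open
null set, so there are none. \qed

\noindent{\tt Remark}. For two different sets one cannot in general gain the factor
$d_n^{-1/2}$. In every dimension, the squared distances between $\Z^n$ and
$(\Z+\frac12)^n$ lie in a single class modulo 2. The gain must come from the
assumption $A=A'$. It enters through Lemma \ref{slice} and the following result.

\begin{Lem}\label{centre}
If $A=A'$ in Lemma {\rm \ref{ball}}, then $c\in\Z_p$.
\end{Lem}
{\it Proof}. We have $\lambda\ge(1+\varepsilon)^3/2$,
$\varepsilon/(1+\varepsilon)^3\le4/27$ and $a\le1/(2^{n/2}-2)$. So (\ref{leak}) gives
$\eta<a/2<1/(n+2)$.

Suppose that $c\notin\Z_p$. Join $x,y\in A$ if $q(x-y)\in c+\Z_p$. On the cosets of
a small lattice this is a finite graph without loops, in which the proportion of
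ordered pairs that are joined is $1-\eta$. By Tur\'an's theorem it contains a
clique $x_0,\dots,x_{n+2}$. The Gram matrix of the $n+2$ vectors $x_i-x_0$, divided
by $c$, is congruent modulo $p$ to the identity plus the all-ones matrix. So its
rank is at least $n+1$, which is impossible. \qed

\section{On the behaviour at a bad prime}
\begin{Prop}\label{bad}
Suppose that the kernel $W$ of $V$ is one of the spaces in Lemma {\rm \ref{kernels}}.
Let $w\ge\max\{\nu(W),d_n^{-1/2}\}$ and $A=A'$. Then $\vol A\le w\delta^{n/2}$. If
equality holds, then $A$ is a coset of a lattice and $D$ is a fractional ideal.
\end{Prop}
{\it Proof}. Suppose that $\vol A\ge w\delta^{n/2}$. By Lemmas \ref{ball} and
\ref{centre} we may assume that $D$ is the disjoint union of $\Z_p$ and a set $D_1$ of
measure $\varepsilon$. Put $k=\dim W$. Repeated use of Lemma \ref{slice} gives
$A_0\subset W$ with $q(A_0-A_0)\subset D$ and
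\begin{equation}\label{alpha}
\alpha:=\vol A_0\ge\delta^{(k-n)/2}\vol A\ge w(1+\varepsilon)^{k/2}.
\end{equation}
We claim that $A_0$ lies in one coset of $\Lambda=\{x\in W:q(x)\in\Z_p\}$. Assume the
contrary. Points $x,y\in A_0$ in different cosets have $q(x-y)\in D_1$.

First let $k\le2$. Fix two points of $A_0$ in different cosets. Every point of $A_0$
lies outside the coset of at least one of them. Hence
$\alpha\le2\vol\{x\in W:q(x)\in D_1\}$.

For $k=1$ we have $p=2$ and $n\ge7$. The image of Haar measure under $q$ has density
at most $2\sqrt2\,|s|^{-1/2}$ at $s$, which is at most 2 outside $\Z_2$. So
$\alpha\le4\varepsilon<((1+\varepsilon)/2)^{1/2}$, since $\varepsilon<0.18$. This
contradicts (\ref{alpha}).

For $k=2$ the image of Haar measure has constant density on a coset of the norm
group. This coset fills half of each sphere $|s|=p^j$, so the density is $2\nu(W)$.
Hence $\alpha\le4\nu(W)\varepsilon$, which contradicts (\ref{alpha}) if
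$\varepsilon<1/3$. Otherwise $n=6$ and $p=2$. Then $\nu(W)\le1/2$, and
$\varepsilon<0.4$ gives $\alpha\le2\varepsilon<(1+\varepsilon)/\sqrt3$, again a
contradiction.

Now let $k\ge3$, and put $\xi=\varepsilon/(1+\varepsilon)<2/7$. Split $A_0$ along
cosets of $\Lambda$ into two parts, of volumes $f\alpha$ and $(1-f)\alpha$. Lemma
\ref{crude} in dimension $k$, together with (\ref{alpha}) and $w\ge1/2$, gives
$$f(1-f)\le4(7\xi/6)^3<4/27 .$$
So no splitting has $1/3\le f\le2/3$. It follows that one coset carries a proportion
$f>2/3$ of $A_0$. For this $f$ we get $1-f\le6(7\xi/6)^3<\xi$. Hence
$\alpha\le\nu(W)/f<w(1+\varepsilon)$, contrary to (\ref{alpha}). The claim is proved.

Thus $\alpha\le w$, and (\ref{alpha}) forces $\varepsilon=0$ and $\vol A=w$. This
proves the inequality. Moreover $D=\Z_p$, so the differences of $A$ generate an even
lattice. By the inequality just proved, this lattice has volume at most $w$. So $A$
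is one of its cosets. \qed

\section{Intermezzo: The prime 3}
In one case the gain at a single prime will fall short, and we shall also need a
gain for two sets at $p=3$. The way exceptional pairs are removed below is borrowed
from the treatment of sparse matrices of low rank by Gavinsky and Lovett \cite{gl}.

\begin{Prop}\label{three}
Let $p=3$ and $n\ge11$, and suppose that the kernel of $V$ has dimension $3$. Then
$\min\{\vol A,\vol A'\}<2^{-1/2}\delta^{n/2}$.
\end{Prop}
{\it Proof}. Otherwise the pair is crowded, as $n$ is odd. Rescale as in Lemma
\ref{ball}. Since $(n+2)a<0.063$ and $\varepsilon<0.18$, inequality (\ref{leak}) gives
$(n+2)\eta\le\sigma^2$, where $\sigma=\sqrt\varepsilon/3$.

Call $(x,y)\in A\times A'$ exceptional if $F_x(y):=q(x-y)-c\notin\Z_3$. Let $A_1$
consist of the $x\in A$ that are exceptional with a proportion at most $\sigma/(n+2)$
of $A'$. By Markov's inequality, $\vol A_1\ge(1-\sigma)\vol A$.

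The functions $F_x$ form a bounded subset of a $\Q_3$-space of dimension $n+2$. So the
$\Z_3$-module generated by those with $x\in A_1$ is free of rank at most $n+2$. By
Nakayama's lemma it is generated by $n+2$ of them. Remove from $A'$ the points at which
one of these is not integral. This leaves a set $A_1'$ with
$\vol A_1'\ge(1-\sigma)\vol A'$ and $q(A_1-A_1')\subset c+\Z_3$. Both $A_1$ and $A_1'$
have volume at least
$$2^{-1/2}(1+5\varepsilon)(1-\sigma)\ge2^{-1/2}(1-\sigma+36\sigma^2)>2/3 .$$

Let $\Lambda$ and $\Lambda'$ be the lattices generated by $A_1-A_1$ and $A_1'-A_1'$.
Polarisation gives $B(\Lambda,\Lambda')\subset\Z_3$, so
$\vol\Lambda\,\vol\Lambda'\le1$. Both volumes exceed $2/3$ and are powers of $\sqrt3$,
so both equal 1.

Fix $y\in A_1'$. The set $A_1-y$ fills more than two thirds of a coset of $\Lambda$. For
each $h\in\Lambda$ it therefore contains a progression $z-h,z,z+h$, and then
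$2q(h)=q(z+h)+q(z-h)-2q(z)\in\Z_3$. So $\Lambda$ is unimodular. But for odd $p$, a space
with a unimodular lattice has a kernel of dimension at most 2. \qed

\section{The proof of Theorem \ref{adelic}}\label{final}
We return to the rational space $V$ and adjoin the primes of $S$ one at a time. The
device is the decomposition into level sets that is familiar from the
Pr\'ekopa--Leindler inequality. Say that $T\subset S$ {\it admits} the constant $w$ if
$$\vol C\le w\,\bigl(\vol q(C-C)\bigr)^{n/2}$$
for every non-empty compact open $C\subset V_T$, with equality only if $C$ is a coset
of a lattice and $q(C-C)$ is a fractional ideal.

\begin{Lem}\label{tensor}
Let $T$ admit $w$, and let $p\notin T$. Then $T\cup\{p\}$ admits $w$. If $V_p$ is as in
Proposition {\rm \ref{three}}, then $T\cup\{p\}$ admits $2^{-1/2}w$.
\end{Lem}
{\it Proof}. Put $w'=1$ or $w'=2^{-1/2}$, respectively. Let $A\subset V_T\times V_p$ be
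compact and open, with fibres $A_x\subset V_p$. Put $f(x)=(\vol A_x)^{2/n}$, and
$C_t=\{f\ge t\}$ for $t>0$.

If $x,y\in C_t$, the fibre of $q(A-A)$ over $q(x-y)$ contains $q(A_x-A_y)$. By
Proposition \ref{universal} or \ref{three}, the latter set has measure at least
$w'^{-2/n}t$. Hence
\begin{align*}
\vol q(A-A)&\ge w'^{-2/n}\int_0^\infty\vol q(C_t-C_t)\,dt\\
&\ge(ww')^{-2/n}\int_0^\infty\|1_{C_t}\|_{n/2}\,dt
\ \ge\ (ww')^{-2/n}\|f\|_{n/2},
\end{align*}
by Minkowski's inequality. As $\|f\|_{n/2}=(\vol A)^{2/n}$, this is the required bound.

Suppose that equality holds. Then $f$ equals a constant $t$ on its support $C$, and
equality holds for $C$. Since $A_x$ is locally constant in $x$, we also have
$\vol q(A_x-A_y)=w'^{-2/n}t$ for all $x,y\in C$. Proposition \ref{three} excludes this
if $w'<1$. So $w'=1$, and each $q(A_x-A_y)$ is a coset of the ideal of measure $t$.
Rescale at $p$ so that $t=1$.

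Taking $x=y$, we see that $A_x$ lies in a coset of an even lattice $\Lambda_x$. Since
$\vol A_x=1\ge\vol\Lambda_x$, it is the whole coset, and $\Lambda_x$ is unimodular. For
general $x,y$, polarisation gives $B(\Lambda_x,\Lambda_y)\subset\Z_p$, so
$\Lambda_x=\Lambda_y$. If $z\in A_x-A_y$, then $B(z,\Lambda_x)\subset\Z_p$, so
$z\in\Lambda_x$. Thus all non-empty fibres coincide, and $A$ and $q(A-A)$ are products
of the required kind. \qed

\noindent{\it Proof of Theorem} \ref{adelic}. By Lemma \ref{tensor} it suffices to find
a non-empty $T\subset S$ that admits $d_n^{-1/2}$. Every prime whose kernel occurs in
Lemma \ref{kernels} divides $2\det L$, and so lies in $S$. We use the following fact. A
rational space that is hyperbolic at every prime contains an even unimodular lattice,
and so its signature is divisible by 8 \cite[Chapter V]{serre}. All congruences below
are modulo 8.

{\it The case $n\equiv0$.} Take $T=\{2\}$ and apply Proposition \ref{universal}. In case
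of equality $D$ is an ideal, and $A$ is a coset of a lattice as in the proof above.

{\it The case $n\equiv\pm1$.} The kernel at 2 has dimension 1 or 3. By Lemma
\ref{kernels} and Proposition \ref{bad}, the set $\{2\}$ admits $2^{-1/2}$. The same is
true for every odd $n\ge7$.

{\it The case $n\equiv\pm2$.} The field $K=\Q(\sqrt{(-1)^{n/2}\det L})$ is imaginary
quadratic. Let $p$ ramify in $K$. The kernel $W$ at $p$ is a multiple of the norm form of
$K_p$, and $\nu(W)\le3^{-1/2}$. So $\{p\}$ admits $3^{-1/2}$.

{\it The case $n\equiv4$.} If $K\ne\Q$, its discriminant is at least 5. It is then
divisible by 4 or by a prime $p\ge5$, and at that prime $\nu(W)\le1/2$. If $K=\Q$, all
kernels have dimension 0 or 4. By the fact above, one of them has dimension 4, and again
$\nu(W)\le1/2$. In both cases a single prime admits $1/2$.

{\it The case $n\equiv\pm3$.} Here $n\ge11$. If all kernels had dimension 1, they would
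all be given by one form $\beta x^2$, with $\beta\in\Q^\times$ determined by the
discriminant. Adding $-\beta x^2$ to $V$ would give a space of signature
$n\pm1\not\equiv0$ that is hyperbolic at every prime. So the kernel at some $p$ has
dimension 3.

If $p\ne3$, then $\nu(W)\le1/2$ and $\{p\}$ admits $1/2$. If $p=3$, start from $\{2\}$,
which admits $2^{-1/2}$. By Lemma \ref{tensor}, $\{2,3\}$ admits $1/2$. \qed

By Proposition \ref{implies}, this also completes the proofs of Theorems \ref{main} and
\ref{dense} and of Corollary \ref{corr}.

\end{document}
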